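# Consistency of infinitely wide and deep neural network classifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the classifier given by the neural tangent kernel of a fully connected network with an arbitrary activation function, as the depth goes to infinity. At the edge of chaos, we prove that every activation yields the majority vote unless the two classes have the same size. This answers a question of Radhakrishnan, Belkin and Uhler. In dimension $d\ge2$, we then find all the activations for which the classifier is Bayes consistent: they are the centered ones satisfying a single identity between two Gaussian moments. Under an $L\log L$ condition, we also show that the threshold depth for consistency of these networks with $n$ observations is $n^{2/d}/\log n$.

## 1. Introduction

### 1.1. State of the art

A very wide network trained by gradient descent on the square loss behaves like interpolation with its neural tangent kernel [10, 1]. It is natural to ask which activation functions then give an optimal classifier. Radhakrishnan, Belkin and Uhler [13] studied this problem when the depth also goes to infinity, and we work in their setting.

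Let $N$ be a standard Gaussian variable. An *activation* is a non-affine, absolutely continuous function $\phi$ with $\mathbb E[\phi(N)^2]=1$ and $\mathbb E[\phi'(N)^2]<\infty$. Let $p_k$ be the square of its $k$-th coefficient in the orthonormal Hermite basis. The dual activation $f(z)=\sum_k p_kz^k$ of [5] is the generating function of an offspring distribution, see [12], and
$$p_0=\mathbb E[\phi(N)]^2,\qquad \gamma:=p_1=\mathbb E[\phi'(N)]^2,\qquad m:=f'(1)=\mathbb E[\phi'(N)^2].$$
Write $f_L$ for the $L$-th iterate of $f$. The inputs belong to the set $S$ of unit vectors of $\mathbb R^{d+1}$ with non-negative coordinates. The kernel at depth $L$ is $K_L(x\cdot x')$, where
$$K_0(z)=z,\qquad K_{L+1}=f_{L+1}+f'(f_L)\,K_L. \tag{1.1}$$
Given distinct inputs $x_1,\dots,x_n$ and labels $y_i\in\{-1,1\}$, the network predicts the sign of
$$F_L(x)=\sum_i w_iy_i,\qquad\text{where}\quad \sum_j K_L(x_i\cdot x_j)\,w_j=K_L(x_i\cdot x)\quad\text{for all } i. \tag{1.2}$$

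Let $R(n,L)$ be the probability of misclassifying $(X,Y)$ after training on $n$ independent copies of it, and let $R^*$ be the Bayes risk. We call the activation *consistent* if
$$\lim_{n\to\infty}\ \limsup_{L\to\infty}R(n,L)=R^*$$
for every law of $(X,Y)$ such that $X$ has a density. When the classifier converges as $L\to\infty$, this is the usual consistency of the limit.

The following results are obtained in [13].

- If $p_0=\gamma=0$, the limit is the nearest neighbor rule.
- If $p_0=0<\gamma$, the limit is a smoothing rule whose kernel has a singularity of order
$$\alpha=\frac{2\log(1/\gamma)}{\log m}. \tag{1.3}$$
It is consistent when $\alpha=d$, by comparison with the Hilbert kernel of [6].
- If $p_0>0$ and $m>1$ (the *chaotic phase*), the limit is the majority vote.
- If $m<1$ (the *ordered phase*), the majority vote is obtained after adding a vanishing ridge penalty.

The case $m=1$ is the *edge of chaos*. It contains the ReLU. There, the majority vote is obtained in [13] for the activations whose kernel asymptotics were known, see [8, 9, 18]. Whether another activation at the edge of chaos can give a different classifier is stated as an open problem in [13, Section 4]. That section also asks what happens at finite depth.

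Finer estimates for ReLU-type kernels are given in [17, 16]. Without a ridge penalty, it is observed in [18] that smooth activations in the ordered phase have a non-trivial limiting predictor. Smoothing rules with the exact power kernel $|x-x'|^{-\alpha}$ are shown to be inconsistent for $\alpha\ne d$ in [3]. For regression, interpolation with Laplace and Sobolev kernels is known to be inconsistent [14, 7]. To our knowledge, no necessary condition for consistency covering all activations was available.

### 1.2. Main results

We first treat the edge of chaos. For $s\in[0,1]$, set $\psi(s)=f(1-s)-(1-s)$. When $m=1$, the limit
$$U(z)=\lim_{L\to\infty}\frac{f_L(z)-f_L(0)}{f_{L+1}(0)-f_L(0)},\qquad z\in[0,1), \tag{1.4}$$
exists and solves Abel's equation $U\circ f=U+1$, see [11, 15].

**Theorem 1.1.** *Assume $m=1$, and let $x,x_1,\dots,x_n$ be distinct points of $S$.*

*(i) If $\sum_iy_i\neq0$, then $F_L(x)$ has the sign of $\sum_iy_i$ for all large $L$.*

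*(ii) If $\sum_iy_i=0$ and $\psi$ is regularly varying at $0$ with index $1+a$, where $a\in(0,1]$, then*
$$\lim_{L\to\infty}L\,F_L(x)=\frac a{1+a}\Big(\sum_iy_i\,U(x\cdot x_i)-\frac{a}{1+(n+1)a}\sum_{i\ne j}y_i\,U(x_i\cdot x_j)\Big).$$

Part (i) needs no further assumption on $\phi$ and settles the problem of [13]. Part (ii) shows that on exactly balanced data one gets a singular kernel rule with an intercept. The singularity has order $2a$, see Remark 3.3.

Our main result is a necessary and sufficient condition for consistency. No ridge penalty is used in any phase.

**Theorem 1.2.** *Let $d\ge2$. An activation $\phi$ is consistent if and only if*
$$\mathbb E[\phi(N)]=0\qquad\text{and}\qquad \mathbb E[\phi'(N)]^2\;\mathbb E[\phi'(N)^2]^{d/2}=1. \tag{1.5}$$

The "if" part is due to [13], and we recover it along the way. The main difficulty in the converse is the ordered phase. There the limit points of $F_L$ are kriging predictors, whose variograms may be rough, smooth or discontinuous. The assumption $d\ge2$ is used only for the smooth ones, in Lemma 5.4.

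Finally, we let the depth grow with the sample size.

**Theorem 1.3.** *Let $d\geq 1$. Assume $p_0=0<\gamma$ and $\sum_k p_k\,k\log k<\infty$, and let $L_n/\log n\to\infty$. Then $R(n,L_n)\to R^*$ for every law with a bounded input density if and only if (1.5) holds and*
$$\lim_{n\to\infty}\frac{L_n\log n}{n^{2/d}}=+\infty .$$

For $d=2$, the consistent activation proposed in [13] is a cubic polynomial with $f(z)=(z+z^3)/2$. Its threshold depth is therefore $n/\log n$, although its kernel matrix is already nearly diagonal at depths of order $\log n$.

All three results concern the infinite-width predictor (1.2). We do not study joint limits in $n$ and $L$ when $p_0>0$.

### 1.3. Organisation of the paper

Section 2 contains the basic identities for $K_L$ and a criterion for inconsistency. Theorem 1.1 is proved in Section 3. Section 4 deals with centered activations and contains the proof of Theorem 1.3. The ordered phase is studied in Section 5, and we prove Theorem 1.2 in Section 6.

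## 2. Notations

We write $\sigma$ for the uniform probability on $S$ and $\Omega$ for the interior of $S$ in the sphere. Distances and norms are Euclidean, so $x\cdot x'=1-|x-x'|^2/2$. We have $\sigma(B(x,r))\asymp r^d$ uniformly in $x\in S$ and $r\le\sqrt2$. The letters $c,C$ denote positive constants that may change from line to line. We set $\operatorname{sgn}(0)=1$.

### 2.1. The kernel and the Galton–Watson process

Let $(Z_l)$ be a Galton–Watson process with generating function $f$ and $Z_0=1$. We refer to [2] for the elementary properties of the iterates of $f$. Solving (1.1) gives
$$K_L(z)=\sum_{l=0}^Lf_l(z)\,f_{L-l}'\big(f_l(z)\big)=\mathbb E\big[(Z_0+\dots+Z_L)\,z^{Z_L}\big]. \tag{2.1}$$
Thus $K_L$ is a power series with non-negative coefficients, and $K_L(1)=\sum_{l=0}^Lm^l$.

Since $\phi$ is not affine, $f_L$, and hence $K_L$, has a positive coefficient of order at least $2^L$. For distinct points of $S$, the matrix $((x_i\cdot x_j)^k)$ tends to the identity as $k\to\infty$. So (1.2) has a unique solution for large $L$. We set $F_L=0$ when it does not.

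Replacing $z$ by $f_k(z)$ amounts to a shift of the depth. Indeed, by (2.1),
$$K_{L+k}(z)=K_L\big(f_k(z)\big)+\sum_{l<k}f_l(z)\,f'_{L+k-l}\big(f_l(z)\big), \tag{2.2}$$
and the last sum lies between $0$ and $\sum_{l<k}m^{L+k-l}$.

### 2.2. Inconsistent predictors

Set $\mu(x)=\mathbb E[Y\mid X=x]$. The excess risk of a predictor $F$ is
$$\mathbb P(\operatorname{sgn}F(X)\ne Y)-R^*=\mathbb E\big[\,|\mu(X)|\,;\ \operatorname{sgn}F(X)\ne\operatorname{sgn}\mu(X)\big]. \tag{2.3}$$

Let $H_n$ be a predictor built from the sample $(X_i,Y_i)_{i\le n}$. We say that $(H_n)$ *fails* if there are $\delta>0$ and a law with an input density such that, for infinitely many $n$,
$$\mathbb P\big(|\mu(X)|\ge\delta\ \text{ and }\ H_n(X)\operatorname{sgn}\mu(X)\le-\delta\big)\ge\delta .$$
We say that the network *implements* $(H_n)$ along a sequence of depths if, for every $n$ and almost every configuration of inputs, positive multiples of $F_L(X)$ converge to $H_n(X)$ along that sequence.

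By (2.3) and Fatou's lemma, a network that implements a failing sequence along some sequence of depths is not consistent.

**Lemma 2.1.** *(i) The mean label $H_n=\frac1n\sum_iY_i$ fails.*

*(ii) Let $H_n(X)=\sum_iw_iY_i$, where the weights depend only on $X,X_1,\dots,X_n$ and sum to $1$. Assume that for some input density and some $\delta>0$ we have $\mathbb P(|w|\ge\delta)\ge\delta$ for infinitely many $n$. Then $(H_n)$ fails, with this input density.*

*Proof.* For (i), take $X$ uniform, with $\mu=-1$ on a set of measure $1/4$ and $\mu=1$ elsewhere.

For (ii), take $\mu$ equal to a constant $\theta\in(0,1/2]$. Given the inputs, $\xi=\sum_iw_i(Y_i-\theta)/|w|$ is centered, has variance in $[3/4,1]$, and has fourth moment bounded by a universal constant. By Hölder's inequality, $\mathbb E[\xi^-]=\mathbb E|\xi|/2$ is bounded below. The Paley–Zygmund inequality then gives a universal $c_*>0$ with $\mathbb P(\xi\le-2c_*)\ge c_*$.

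Choose $\theta\le c_*\delta$. On the event $\{|w|\ge\delta,\ \xi\le-2c_*\}$ we have $H_n(X)=\theta+|w|\xi\le-c_*\delta$. ∎

## 3. The edge of chaos

In this section $m=1$. Then $p_0>0$ and $f_j(0)$ increases to $1$. The function $\psi$ is convex, $\psi'$ is concave, and $\psi(0)=\psi'(0)=0$. We set
$$s_j=1-f_j(0),\qquad b_j=\psi'(s_j)=1-f'(f_j(0)),\qquad k_L=K_L(0).$$
Thus $s_{j+1}=s_j-\psi(s_j)$ and $b_j\to0$. We use the following elementary fact, valid for $\theta>0$, $e\ge0$ and $\lambda\in\mathbb R$:
$$u_{L+1}=\Big(1-\frac{\theta+o(1)}L\Big)u_L+(\lambda+o(1))L^{e-1}\quad\Longrightarrow\quad \frac{u_L}{L^e}\to\frac{\lambda}{\theta+e}. \tag{3.1}$$

### 3.1. Asymptotics of the kernel

**Lemma 3.1.** *For each $z\in[0,1)$, the sequence $D_L(z)=K_L(z)-k_L$ is bounded. Moreover $k_L\to\infty$ and $\limsup k_L/L\le1/2$.*

*Proof.* Choose $j$ with $z\le f_j(0)$. By (1.1) we have $k_{L+1}\le k_L+1$. With (2.2), this gives
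$$k_L\le K_L(z)\le K_L(f_j(0))\le k_{L+j}\le k_L+j.$$
For each fixed $i$, the last $i$ terms of the sum (2.1) at $z=0$ tend to $1$. Hence $k_L\to\infty$.

The concavity of $\psi'$ and the convexity of $\psi$ give
$$b_{j+1}\ge b_j\,\frac{s_{j+1}}{s_j}=b_j\Big(1-\frac{\psi(s_j)}{s_j}\Big)\ge b_j(1-b_j).$$
So $1/b_{j+1}\le1/b_j+1+o(1)$, and $\liminf jb_j\ge1$. Therefore
$$k_{L+1}\le1+\Big(1-\frac{1+o(1)}L\Big)k_L,$$
and we conclude by comparison with (3.1). ∎

**Lemma 3.2.** *Assume that $\psi$ is regularly varying at $0$ with index $1+a$, where $a\in(0,1]$, and set $\kappa=a/(1+2a)$. Then $k_L/L\to\kappa$, and $D_L(z)\to\kappa U(z)$ for $z\in[0,1)$.*

*Proof.* Set $\theta=(1+a)/a$, so that $\kappa=1/(1+\theta)$. Since $\psi'$ and $\psi''$ are monotone, the monotone density theorem [4] gives $s\psi'(s)\sim(1+a)\psi(s)$ and $s\psi''(s)\sim a\psi'(s)$. As $s_{L+1}\sim s_L$, we get
$$b_L-b_{L+1}\sim\psi(s_L)\psi''(s_L)\sim b_L^2/\theta .$$
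Hence $b_L\sim\theta/L$. Then (1.1) and (3.1) give $k_L/L\to\kappa$.

By (1.1),
$$D_{L+1}(z)=\big[f_{L+1}(z)-f_{L+1}(0)\big]+f'(f_L(z))\,D_L(z)+\big[f'(f_L(z))-f'(f_L(0))\big]k_L .$$
If $z\le f_j(0)$, then $s_{L+j}\le1-f_L(z)\le s_L$. So the first bracket is at most $j\psi(s_L)=o(1/L)$, and $f'(f_L(z))=1-(\theta+o(1))/L$. By (1.4), the second bracket equals
$$(U(z)+o(1))\,\psi(s_L)\psi''(s_L)=(U(z)+o(1))\,\theta/L^2.$$
We apply (3.1) with $e=0$ and $\lambda=\theta\kappa U(z)$. ∎

**Remark 3.3.** Under the same assumption, $U(1-s_j)=j\sim s_j/(a\psi(s_j))$. Hence $U(1-s)\sim s/(a\psi(s))$ as $s\to0$. For the ReLU we have $a=1/2$, so $U(x\cdot x')$ blows up like $|x-x'|^{-1}$. If $f''(1)<\infty$, then $a=1$ and it blows up like $|x-x'|^{-2}$. The corresponding values $\kappa=1/4$ and $\kappa=1/3$ agree with [8, 9, 18].

### 3.2. Proof of Theorem 1.1

Set $\Delta=L+1-k_L$, which is at least $L/3$ for large $L$. Let $\mathbf 1=(1,\dots,1)^T$. The system (1.2) reads
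$$(A+E)w=k_L\mathbf 1+e,\qquad A=\Delta I+k_L\mathbf 1\mathbf 1^T,$$
where $e_i=D_L(x\cdot x_i)$, $E_{ij}=D_L(x_i\cdot x_j)$ for $i\ne j$, and $E_{ii}=0$. By Lemma 3.1, $e$ and $E$ stay bounded.

Set $\tau=k_L/(\Delta+nk_L)$, so that $A(\tau\mathbf 1)=k_L\mathbf 1$. Since $\|A^{-1}\|\le1/\Delta$, we get
$$w-\tau\mathbf 1=(A+E)^{-1}(e-\tau E\mathbf 1)=A^{-1}(e-\tau E\mathbf 1)+O(L^{-2}). \tag{3.2}$$
In particular $F_L(x)=\tau\sum_iy_i+O(1/L)$. As $\tau\asymp k_L/L$ and $k_L\to\infty$, this gives
$$F_L(x)/\tau\to\sum_iy_i, \tag{3.3}$$
which proves (i).

If $\sum_iy_i=0$, then $A^{-1}y=y/\Delta$, and (3.2) gives
$$\Delta F_L(x)=y^T(e-\tau E\mathbf 1)+O(1/L).$$
By Lemma 3.2, we have $\Delta/L\to1-\kappa$ and $\tau\to a/(1+(n+1)a)$. Since $\kappa/(1-\kappa)=a/(1+a)$, we obtain (ii). ∎

## 4. Centered activations

In this section $p_0=0<\gamma$. Then $\gamma<1<m$, and $f_l(z)\to0$ for $z<1$.

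### 4.1. Estimates for the kernel

On $[0,1/2]$ we have $f(z)=\gamma z(1+O(z))$ and $f'(z)=\gamma(1+O(z))$, and the iterates decrease geometrically. Consequently,
$$f_l(z)\asymp\gamma^lz\quad\text{and}\quad f_l'(z)\asymp\gamma^l,\qquad\text{uniformly in } l\ge0,\ z\in[0,1/2]. \tag{4.1}$$
For the same reason, $f_l/\gamma^l$ and $f_l'/\gamma^l$ converge on $[0,1)$, the latter to a positive limit. The function $Q=\lim f_l/\gamma^l$ is non-decreasing, positive on $(0,1)$, and satisfies $Q\circ f=\gamma Q$.

By (2.1) we have $K_L=f_L'\sum_{l\le L}f_l/f_l'$, so $K_L/(L\gamma^L)\to Q$ on $[0,1)$. The off-diagonal entries of the matrix in (1.2) thus vanish in the limit, and we recover the result of [13]:
$$\frac{K_L(1)}{L\gamma^L}\,F_L(x)\to\sum_iy_i\,Q(x\cdot x_i). \tag{4.2}$$

We set $\omega(r)=Q(1-r^2/2)$ and $T(z)=\min\{l:f_l(z)\le1/2\}$.

**Lemma 4.1.** *(i) There is a non-decreasing function $\alpha(\cdot)$ on $(0,1]$, with $\alpha(0+)=\alpha$, such that*
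$$\gamma\,(t/r)^{\alpha}\le\frac{\omega(r)}{\omega(t)}\le\gamma^{-1}(t/r)^{\alpha(t)},\qquad0<r\le t\le1.$$

*(ii) If $\sum_kp_k\,k\log k<\infty$, then $\omega(r)\asymp r^{-\alpha}$ on $(0,1]$.*

*(iii) We have $T(z)\le C\log(2/(1-z))$. Uniformly in $z\in[0,1)$ and $L\ge\max(T(z),1)$,*
$$K_L(z)\asymp\gamma^L\,Q(z)\Big(L+\frac1{1-z}\Big).$$

*Proof.* Let $h(s)=1-f(1-s)$, with iterates $h_j$. The ratio $h(s)/s$ is non-increasing, tends to $m$ at $0$, and is at least $2h(1/2)>1$ on $(0,1/2]$. So the numbers $1-f_l(z)$, for $l\le T(z)$, grow at least geometrically. This gives the bound on $T$. By (4.1), we also have $Q(z)\asymp\gamma^{-T(z)}$ on $[1/2,1)$.

(i) Put $s=r^2/2$, $s'=t^2/2$ and $m(t)=h(s')/s'$. Let $J$ be the least integer with $h_J(s)\ge s'$. Then $h_J(s)\le h(s')$, so
$$\gamma^{1-J}\le\omega(r)/\omega(t)\le\gamma^{-J}.$$
Moreover,
$$\frac{\log(s'/s)}{\log m}\le J\le1+\frac{\log(s'/s)}{\log m(t)}.$$
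The claim follows with $\alpha(t)=2\log(1/\gamma)/\log m(t)$.

(ii) We have
$$0\le m-h(s)/s\le m-f'(1-s)\le\sum_kkp_k\min(1,ks).$$
Let $T=T(1-s)$. By geometric growth, $\sum_{j<T}\min(1,kh_j(s))\le C(1+\log k)$. So the product of the ratios $h_{j+1}(s)/(mh_j(s))$ over $j<T$ is bounded below. Hence $m^Ts\asymp1$, and $Q(1-s)\asymp\gamma^{-T}\asymp s^{-\alpha/2}$.

(iii) For $z\le1/2$, this follows from (2.1) and (4.1). Let $z>1/2$ and $T=T(z)$. By convexity,
$$\frac{f_T(z)-f_{T+1}(z)}{z-f(z)}\le f_T'(z)\le\frac1{1-z}.$$
The numerator on the left is bounded below because $f_T(z)\in[f(1/2),1/2]$. Also $z-f(z)\le(m-1)(1-z)$. Thus $f_T'(z)\asymp1/(1-z)$.

By (4.1), each term of (2.1) with $l\ge T$ is of order $\gamma^{L-T}$. For $l<T$, we apply the previous estimate at the point $f_l(z)$. The $l$-th term is then
$$f_l(z)\,f'_{T-l}(f_l(z))\,f'_{L-T}(f_T(z))\asymp\frac{\gamma^{L-T}}{1-f_l(z)}.$$
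Summing the geometric series gives
$$K_L(z)\asymp\gamma^{L-T}\Big(L-T+\frac1{1-z}\Big).$$
Since $T\le C/(1-z)$, the last factor is of order $L+1/(1-z)$. ∎

### 4.2. Smoothing with a singular kernel

The next proposition extends results of [6] and [3], which concern exact powers, to kernels that need not be comparable to a power and may depend on $n$.

Let $\omega_n$ be non-increasing functions on $(0,\sqrt2]$, positive on $(0,\sqrt2)$. Assume that, for large $n$,
$$\omega_n(r/2)\le C\omega_n(r)\qquad\text{for } n^{-2/d}\le r\le1. \tag{4.3}$$
Assume also that $\omega_n(r)$ has a finite positive limit for each $r\in(0,1]$. Set
$$H_n(x)=\frac{\sum_iY_i\,\omega_n(|x-X_i|)}{\sum_i\omega_n(|x-X_i|)},\qquad r_n=n^{-1/d},\qquad u_n(r)=r^d\omega_n(r),\qquad M_n=\int_{r_n}^1u_n(r)\frac{dr}r .$$

**Proposition 4.2.** *Assume that*
$$M_n\to\infty\qquad\text{and}\qquad u_n(r_n)=o(M_n). \tag{4.4}$$
*Then $H_n(X)\to\mu(X)$ in probability, for every law with an input density. If (4.4) does not hold, then $(H_n)$ fails, with uniform inputs.*

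*Proof.* Fix $\varepsilon\in(0,1)$ and $x\in S$. Set
$$\tilde\omega(x')=\min\big(\omega_n(|x-x'|),\,\omega_n(\varepsilon r_n)\big),\qquad I_n=\int\tilde\omega\,d\sigma.$$
By (4.3), we have $u_n(r_n)\le CM_n$ and $\omega_n(\varepsilon r_n)\le C_\varepsilon\,\omega_n(r_n)$. It follows that $I_n\asymp M_n$, uniformly in $x$, with constants depending on $\varepsilon$.

*Step 1: assume (4.4).* Let $\varrho$ be the input density. Let $x\in\Omega$ be a Lebesgue point of $\varrho$ and of $\mu\varrho$, with $\varrho(x)>0$. With probability at least $1-C\varrho(x)\varepsilon^d-o(1)$, no $X_i$ lies in $B(x,\varepsilon r_n)$. On this event we may replace the weights by $\tilde\omega(X_i)$.

For $t\in(0,1)$, the function $(\tilde\omega-\omega_n(t))^+$ is a mixture of indicators of balls centered at $x$ with radius at most $t$. So, for $q\in\{\varrho,\mu\varrho\}$,
$$\int\tilde\omega\,|q-q(x)|\,d\sigma\le\omega_n(t)(1+|q(x)|)+I_n\sup_{r\le t}\frac1{\sigma(B(x,r))}\int_{B(x,r)}|q-q(x)|\,d\sigma .$$
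Since $I_n\to\infty$ and $t$ is arbitrary, we get $\int\tilde\omega q\,d\sigma=(q(x)+o(1))I_n$.

The variances of $\sum_iY_i\tilde\omega(X_i)$ and $\sum_i\tilde\omega(X_i)$ are at most
$$n\,\omega_n(\varepsilon r_n)\int\tilde\omega\varrho\,d\sigma=O\big(n^2u_n(r_n)I_n\big)=o(n^2I_n^2).$$
The ratio of these two sums thus tends to $\mu(x)$ in probability. We let $\varepsilon\to0$ and integrate in $x$.

*Step 2: assume that (4.4) does not hold.* Take uniform inputs and set $W=\sum_i\omega_n(|X-X_i|)$. The truncation above and Markov's inequality show that $W/(nM_n)$ is tight, uniformly in the value of $X$.

Suppose first that $u_n(r_n)\ge cM_n$ along a subsequence. With probability bounded below, some $X_i$ lies within distance $r_n$ of $X$. Its weight is then at least $\omega_n(r_n)\ge cnM_n$. So Lemma 2.1(ii) applies.

Otherwise $M_n$ is bounded along a subsequence. Let $B$ be a small fixed ball. Given $X\in B$, the points outside $B$ have total weight at least $cn$ with probability tending to $1$. Hence there is $\delta>0$ such that, with probability at least $\delta$, we have $X\in B$ and these points carry a fraction at least $\delta$ of $W$.

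Take $\mu=-\delta/2$ on $B$ and $\mu=1$ elsewhere. On the previous event, the conditional mean of $H_n(X)$ given the inputs is at least $\delta/2$. Since $|H_n|\le1$, we have $H_n(X)\ge\delta/4$ with conditional probability at least $\delta/4$. So $(H_n)$ fails. ∎

**Corollary 4.3.** *An activation with $p_0=0<\gamma$ is consistent if and only if $\alpha=d$.*

*Proof.* By (4.2), the network implements $(H_n)$ with $\omega_n=\omega$. By Proposition 4.2, (2.3) and Fatou's lemma, it is consistent exactly when (4.4) holds. We check (4.4) using Lemma 4.1(i), which also gives (4.3).

If $\alpha<d$, choose $t$ with $\alpha(t)<d$. Then $M_n$ is bounded.

If $\alpha>d$, then $u_n(t)\le\gamma^{-1}(r_n/t)^{\alpha-d}u_n(r_n)$ for $t\ge r_n$. So $M_n\le Cu_n(r_n)$.

If $\alpha=d$, then $u_n\ge\gamma\omega(1)$ on $(0,1]$, so $M_n\to\infty$. For fixed $\Lambda>1$ and $t\in[r_n,\Lambda r_n]$, we have
$$u_n(t)\ge\gamma\Lambda^{d-\alpha(\Lambda r_n)}u_n(r_n).$$
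Hence $\liminf M_n/u_n(r_n)\ge\gamma\log\Lambda$. As $\Lambda$ is arbitrary, (4.4) holds. ∎

### 4.3. Proof of Theorem 1.3

Write $L=L_n$. For a bounded input density, with probability $1-O(1/n)$ all the distances between $X,X_1,\dots,X_n$ exceed $n^{-3/d}$. On this event, and for large $n$, Lemma 4.1 bounds every off-diagonal entry of the kernel matrix by $n^CL\gamma^L$.

Since $L/\log n\to\infty$, that matrix equals $K_L(1)(I+E)$, where $E$ tends to $0$ in operator norm on $\ell^\infty$. Therefore
$$\frac{K_L(1)\,F_L(X)}{\sum_iK_L(X\cdot X_i)}=H_n(X)+o(1),\qquad\text{with}\quad\omega_n(r)=\frac{K_L(1-r^2/2)}{L\gamma^L}.$$
By Lemma 4.1, for $n^{-3/d}\le r\le1$,
$$u_n(r)\asymp r^{d-\alpha}+\frac{r^{d-\alpha-2}}{L_n}.$$
So Proposition 4.2 applies. By (2.3), the risk converges to $R^*$ for all bounded input densities if and only if (4.4) holds. There are four cases.

- If $\alpha>d$, then $M_n\le Cu_n(r_n)$.
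- If $d-2<\alpha<d$, then $M_n\le C(1+u_n(r_n))$.
- If $\alpha\le d-2$, then $M_n\le C(1+\log n/L_n)$, which is bounded.
- If $\alpha=d$, then $M_n\asymp\log n+n^{2/d}/L_n$ and $u_n(r_n)\asymp1+n^{2/d}/L_n$.

In the first three cases (4.4) does not hold. In the last one, it holds exactly when $n^{2/d}/L_n=o(\log n)$. Finally, given $p_0=0$, the equality $\alpha=d$ is (1.5). ∎

## 5. The ordered phase

In this section $m<1$. Then $p_0>0$, and $z_j=f_j(0)$ increases to $1$. By (2.1), both $K_L(0)$ and $K_L(1)$ tend to $1/(1-m)$. We set
$$v_L=K_L(1)-K_L(0),\qquad V_L=\frac{K_L(1)-K_L}{v_L}.$$
Then $v_L\to0$, and $V_L$ is a convex combination of the functions $1-z^k$, $k\ge1$.

### 5.1. Kriging as a limit of the network

We call *variogram* a function $V$ on $[0,1]$ with $V(1)=0$ and
$$V(z)=\nu_\infty+\sum_{k\ge1}\nu_k(1-z^k),\qquad z\in[0,1),$$
where the $\nu_k$, $1\le k\le\infty$, are non-negative with sum $1$. We require that either $\nu_\infty>0$ or infinitely many $\nu_k$ are positive.

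Let $G$ be a centered Gaussian field on $S$ with covariance $1-V(x\cdot x')$. By the last requirement, its covariance matrix at distinct points is non-singular.

The *kriging weights* at $x$ from $A=\{x_1,\dots,x_n\}$ minimize $\operatorname{Var}(G(x)-\sum_iw_iG(x_i))$ under the constraint $\sum_iw_i=1$. We denote the minimum by $e_A(x)$. With a multiplier $\ell$, these weights are the unique solution of
$$\sum_jV(x_i\cdot x_j)w_j+\ell=V(x_i\cdot x)\quad(1\le i\le n),\qquad\sum_jw_j=1. \tag{5.1}$$

**Proposition 5.1.** *Every sequence of depths tending to infinity has a subsequence along which $V_L$ converges pointwise to a variogram $V$. Along this subsequence, the weights in (1.2) converge to the kriging weights of $V$.*

*Proof.* We first show that $m^L=o(v_L)$. By (2.1),
$$\frac{v_L}{m^L}=\sum_{l=0}^Lm^{-l}\Big(1-z_l\prod_{j=l}^{L-1}\frac{f'(z_j)}m\Big),$$
and all the terms are non-negative. If $\prod_{j\ge1}f'(z_j)/m=0$, the $l$-th term tends to $m^{-l}$ for each $l\ge1$. Otherwise, since $1-z_{j+1}\ge f'(z_j)(1-z_j)$, the $l$-th term is at least $m^{-l}(1-z_l)\ge c$. In both cases the sum tends to infinity.

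It then follows from (2.2) that, for fixed $k$ and uniformly in $z$,
$$V_L\big(f_k(z)\big)=\frac{v_{L+k}}{v_L}\,V_{L+k}(z)+o(1). \tag{5.2}$$
In particular,
$$\frac{v_{L+k}}{v_L}=V_L(z_k)+o(1),\qquad\text{where}\quad 1-z_k\le V_L(z_k)\le1. \tag{5.3}$$

By compactness, the coefficients of $V_L$ converge along a subsequence. This gives a limit $V$ of the stated form, and we must check the last requirement.

Assume $\nu_\infty=0$, so that $V$ is not constant on $[0,1)$, and fix $k$. Along a further subsequence, $V_{L-k}$ converges to some $\tilde V$, and by (5.3) the ratio $v_{L-k}/v_L$ converges to some $\lambda\in(0,\infty)$. Then (5.2) gives $V=\lambda\tilde V\circ f_k$ on $[0,1)$. Since $\tilde V$ is not constant there, $\nu_j>0$ for some $j\ge2^k$. So $V$ is a variogram.

Finally, (1.2) is equivalent to the system (5.1) with $V_L$ in place of $V$ and with the last equation replaced by $\sum_jw_j+\ell\,v_L/K_L(1)=1$. This system converges to the non-singular system (5.1). ∎

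For a variogram $V$, we write $g(r)=V(1-r^2/2)$.

**Lemma 5.2.** *At least one of the following holds.*

*(a) Along some sequence of depths, the network implements the mean label.*

*(b) Every limit $V$ in Proposition 5.1 has $\nu_\infty=0$ and satisfies, for some $\beta>0$,*
$$g(\varepsilon r)\le C\varepsilon^\beta g(r),\qquad0<\varepsilon\le1,\quad0<r\le\sqrt2. \tag{5.4}$$

*Proof.* Suppose that $\limsup_Lv_{L+k}/v_L=1$ for every $k$. By (5.3), we can choose $L_k\to\infty$ with $V_{L_k}(z_k)\to1$. By monotonicity, $V_{L_k}\to1$ on $[0,1)$. The kriging weights of this variogram all equal $1/n$, so (a) holds.

Otherwise there are $k_0\ge1$ and $\delta>0$ such that $v_{L+k_0}\le(1-\delta)v_L$ for large $L$. By (5.3), every limit $V$ satisfies $V(z_{k+k_0})\le(1-\delta)V(z_k)$ for all $k$. In particular $\nu_\infty=0$.

Let $1-r^2/2\in[z_k,z_{k+1})$, and let $j$ be the largest integer with $(1-p_0)^j\ge\varepsilon^2$. Since $1-f(z)\ge(1-p_0)(1-z)$, we have $\varepsilon^2r^2/2\le1-z_{k+j}$. Hence, if $j\ge1$,
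$$g(\varepsilon r)\le V(z_{k+j})\le(1-\delta)^{\lfloor(j-1)/k_0\rfloor}V(z_{k+1})\le(1-\delta)^{\lfloor(j-1)/k_0\rfloor}g(r).$$
This gives (5.4), the case $j=0$ being trivial. ∎

### 5.2. Inconsistency of kriging

Let $V$ be a variogram with $\nu_\infty=0$ that satisfies (5.4). By concavity in $r^2$, we also have $g(\Lambda r)\le\Lambda^2g(r)$ for $\Lambda\ge1$. Set $t(u)=\sum_{k\ge u}\nu_k$.

We denote by $w$ the kriging weights at $X$ from $X_1,\dots,X_n$. In both cases below, we verify the hypothesis of Lemma 2.1(ii).

In the rough case, we show that if the weights were small, a random thinning of the sample would predict $G$ better than any set of that size can. The thinning is a form of Maurey's empirical method.

**Lemma 5.3.** *Assume $\limsup_{r\to0}t(r^{-2})/g(r)>0$. For uniform inputs, there is $\delta>0$ such that $\mathbb P(|w|\ge\delta)\ge\delta$ for infinitely many $n$.*

*Proof. Step 1: a lower bound for all sets.* Let $A\subset S$ be finite and non-empty. Let $\Pi_k$ be the orthogonal projection on the span of the tensors $x'^{\otimes k}$, $x'\in A$. Since $(x\cdot x')^k=\langle x^{\otimes k},x'^{\otimes k}\rangle$, we have
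$$e_A(x)\ge\sum_k\nu_k\big(1-|\Pi_kx^{\otimes k}|^2\big).$$
For a unit tensor $\zeta$, the integral $\int\langle\zeta,x^{\otimes k}\rangle^2\sigma(dx)$ is at most the norm of the operator with kernel $(x\cdot x')^k$ on $L^2(\sigma)$. By Schur's test and the bound $0\le x\cdot x'\le e^{-|x-x'|^2/2}$, this norm is at most $Ck^{-d/2}$. Hence
$$\int|\Pi_kx^{\otimes k}|^2\sigma(dx)\le C\,\mathrm{Card}(A)\,k^{-d/2}.$$
So there is $\varepsilon_0\in(0,1)$ such that
$$\mathrm{Card}(A)\le\varepsilon_0r^{-d}\quad\Longrightarrow\quad\int e_A\,d\sigma\ge t(r^{-2})/2. \tag{5.5}$$

*Step 2: thinning.* Take $r$ small with $t(r^{-2})\ge cg(r)$. Choose a deterministic set $A$ with at most $\varepsilon_0r^{-d}/2$ points such that every $x\in S$ is within distance $Cr$ of a point $\hat x\in A$. Then
$$e_A(x)\le\operatorname{Var}(G(x)-G(\hat x))\le C_1g(r).$$

Let $M\ge1$, $n=\lceil Mr^{-d}\rceil$ and $\pi=\varepsilon_0r^{-d}/(8n)$, so that $\pi\ge\varepsilon_0/(16M)$. Let $(\xi_i)$ be independent Bernoulli variables with parameter $\pi$, independent of everything else, and set $B=A\cup\{X_i:\xi_i=1\}$. The predictor
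$$\sum_iw_i\Big(G(\hat X_i)+\frac{\xi_i}\pi\big(G(X_i)-G(\hat X_i)\big)\Big)$$
only uses the values of $G$ on $B$, and its coefficients sum to $1$. We average its error variance over $(\xi_i)$, and the cross terms vanish. If $D$ is the distance from $X$ to the sample, this gives
$$\mathbb E\big[e_B(X)\mid X,X_1,\dots,X_n\big]\le2g(D)+C_1g(r)|w|^2/\pi .$$
We also have $e_B\le e_A\le C_1g(r)$.

The set $B$ is independent of $X$. By Markov's inequality, it has at most $\varepsilon_0r^{-d}$ points with probability at least $3/4$. With (5.5), we obtain for every $\delta>0$:
$$\tfrac38\,c\,g(r)\le\mathbb E[e_B(X)]\le2\,\mathbb E[g(D)]+C_1g(r)\big(\delta^2/\pi+\mathbb P(|w|\ge\delta)\big). \tag{5.6}$$
Since $\mathbb P(D>u)\le e^{-cnu^d}$, (5.4) gives
$$\mathbb E[g(D)]\le Cg(r)\,\mathbb E\big[(D/r)^\beta+(D/r)^2\big]\le Cg(r)\big(M^{-\beta/d}+M^{-2/d}\big).$$
We choose $M$ large and then $\delta$ small, both independently of $r$. Then (5.6) bounds $\mathbb P(|w|\ge\delta)$ from below. ∎

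In the smooth case, two very close inputs receive large weights, even at distant test points.

**Lemma 5.4.** *Assume $d\ge2$ and $t(r^{-2})=o(g(r))$ as $r\to0$. Then there are an input density and $\delta>0$ such that $\mathbb P(|w|\ge1)\ge\delta$ for infinitely many $n$.*

*Proof. Step 1: $g(r)=o(r)$.* Set $I(J)=\sum_{j=1}^Jt(j)=\sum_k\nu_k\min(k,J)$. We have $g(J^{-1/2})\le I(J)/J$. So the assumption gives $I(J)-I(J-1)=o(I(J)/J)$. Hence $I(J)=J^{o(1)}$ and $g(r)\le r^{2-o(1)}$.

*Step 2: a close pair.* Fix a finite non-empty set $A\subset\Omega$ and a point $x\in\Omega\setminus A$. Let $\Gamma$ be the covariance function of the kriging residuals from $A$. It is continuous, and strictly positive definite outside $A$.

As $V$ is analytic on $(-1,1)$, the functions $b\mapsto\Gamma(x,b)$ and $b\mapsto\Gamma(b,b)$ are real analytic on $\Omega\setminus(A\cup\{x\})$. This set is connected because $d\ge2$. On it, consider
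$$\chi(b)=\Gamma(x,b)/\sqrt{\Gamma(b,b)}.$$
The function $\chi$ is strictly smaller than $\sqrt{\Gamma(x,x)}$ and tends to this value as $b\to x$. It is therefore not constant, and $\nabla\chi\ne0$ almost everywhere.

Fix $b_*$ with $\nabla\chi(b_*)\ne0$. Let $b,b'$ be close to $b_*$, and put $u=|b-b'|$. By linear regression of the residual at $x$ on the residuals at $b$ and $b'$, the kriging weight of $b'$ at $x$ from $A\cup\{b,b'\}$ is
$$w_{b'}=\frac{\Gamma(x,b')-\Gamma(x,b)\Gamma(b,b')/\Gamma(b,b)}{e_{A\cup\{b\}}(b')}.$$
The denominator lies in $(0,2g(u)]$. Moreover,
$$0\le\Gamma(b,b)+\Gamma(b',b')-2\Gamma(b,b')\le2g(u).$$
Since $b\mapsto\sqrt{\Gamma(b,b)}$ is smooth near $b_*$, Step 1 gives
$$\Gamma(b,b')=\sqrt{\Gamma(b,b)\Gamma(b',b')}+o(u).$$
So the numerator equals $\sqrt{\Gamma(b',b')}\,(\chi(b')-\chi(b))+o(u)$.

Now take $b,b'$ independent and uniform in $B(b_*,\varepsilon)$. As $\varepsilon\to0$, the ratio $|\chi(b')-\chi(b)|/u$ stays bounded away from $0$ in probability, while $u/g(u)\to\infty$. Hence $|w_{b'}|\to\infty$ in probability.

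By Fubini's theorem, we get the following statement. If $x$ and the points of $A$ are drawn independently from any density, then there is a ball such that adding two independent uniform points of this ball gives $\mathbb P(|w|\ge1)\ge1/2$.

*Step 3: construction of the density.* Let $n_j=2^{j+1}$. We take as input law
$$\frac12\sigma+\sum_{j\ge1}\frac{\sigma_j}{n_j},$$
where the $\sigma_j$ are uniform laws on balls, chosen inductively. Let $\bar\sigma_j$ be the normalized sum of $\frac12\sigma$ and of the terms with index less than $j$. We choose $\sigma_j$ by Step 2, with $x$ and $n_j-2$ points drawn from $\bar\sigma_j$.

Take $n=n_j$. Consider the event that exactly two sample points come from the component $\sigma_j$, while the other sample points and $X$ come from earlier components. Its probability is
$$\binom n2n^{-2}(1-2/n)^{n-1},$$
which tends to $e^{-2}/2$. Given this event, $|w|\ge1$ with probability at least $1/2$. ∎

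## 6. Proof of Theorem 1.2

If $p_0=0<\gamma$, the result is Corollary 4.3. In all the other cases (1.5) is false, and we show that the network implements a failing sequence of predictors. The limits in the first two cases below are those of [13]. We include the short arguments.

*Case $p_0=\gamma=0$.* By induction in (1.1), $K_L$ vanishes at $0$ to order at least $2^L$. So $K_L(z)\le(z/z')^{2^L}K_L(z')$ for $z<z'\le1$. The kernel matrix divided by $K_L(1)$ thus tends to the identity, and the nearest input dominates the right-hand side of (1.2). The network implements the nearest neighbor label. This predictor has $|w|=1$, so it fails by Lemma 2.1(ii).

*Case $p_0>0$ and $m>1$.* On $[0,1)$, the iterates $f_L$ converge to the extinction probability $q\in(0,1)$, and $f'(q)<1$. By (1.1), $K_L$ tends to $q/(1-f'(q))>0$ on $[0,1)$, whereas $K_L(1)\to\infty$. So the network implements the mean label, which fails by Lemma 2.1(i).

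*Case $m=1$.* By (3.3), the network again implements the mean label.

*Case $m<1$.* If Lemma 5.2(a) holds, the network implements the mean label along a sequence of depths. Otherwise, by Proposition 5.1 and Lemma 5.2(b), it implements along a sequence of depths the kriging predictor of a variogram satisfying (5.4). One of Lemmas 5.3 and 5.4 applies to this variogram, so this predictor fails by Lemma 2.1(ii).

In each of these cases the activation is not consistent, by Section 2.2. ∎
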